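# Canonical bases and Chebyshev labels on tangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green proved that the canonical bases of the generalized Temperley–Lieb algebras of types $B$ and $H$ consist of decorated tangles. We give a short proof that treats both types at once. It also yields a formula: to find the basis element indexed by $w$, draw a reduced word for $w$ and replace the $k$ decorations that collect on each edge by the $k$-th Chebyshev polynomial.

## Introduction

Graham [3] attached to each Coxeter graph a quotient of the Hecke algebra, called the generalized Temperley–Lieb algebra. In types $B$ and $H$ it has two distinguished bases of different origin. One consists of decorated tangles and comes from Green's diagram calculi [4, 5]. The other is the canonical basis of Green and Losonczy [10], defined by an involution and a lattice in the manner of Kazhdan and Lusztig [12]. Green [6, Theorems 2.1.3 and 2.2.5] proved that the two coincide, once the diagrams of type $B$ are suitably normalized.

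The proof in [6] classifies the letters whose deletion from a monomial creates a loop. It builds an auxiliary basis from specially arranged reduced words and shows in several stages that this basis is canonical. It then matches that basis with the diagrams by proving positivity of the transition matrices in both directions, and finally adapts the argument to type $B$. The later theory of star reducible Coxeter groups [8, 9] gives a recursion and positivity for the canonical basis in greater generality. That theory depends on the homology of heaps and on a study of elements that are not fully commutative, and a comparison with the diagrams would still be needed.

We prove both theorems by one induction on length. Proposition 3.2.1 removes two letters from one end of a fully commutative word. Lemma 4.1.2 computes their effect on the standard basis modulo $v^{-1}$, and the answer is the Chebyshev recurrence on a single edge. The induction stays among fully commutative elements and needs no auxiliary basis. We quote only Graham's basis theorem, the existence of the canonical basis, and the diagram realizations of [4, 5], all of which are needed to state the results. Nothing proved in [6] is used.

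Several of the ideas have earlier sources. Chebyshev labels, including the factor $\sqrt2$ in type $B$, appear in [7], where the theorems of [6] are recast in terms of Verlinde algebras. Three-term recursions of our kind are familiar from star operations [12, §4], [13, §10]. Proposition 3.2.1 sharpens, for these graphs, the star reducibility that goes back to Fan [2] (see [9, Remark 3.5]). One step of Lemma 4.1.2 is a diagrammatic counterpart of [8, Lemma 3.5]. Caps are moved along a face in [5, §3.2], and Ernst [1] studies decorated diagrams by induction along star reductions. What we add is the sharper reduction and the observation that it lets one follow the standard basis directly in the diagram algebra.

## 1. Preliminaries

Fix $n\ge 3$ and $m\in\{4,5\}$. We speak of *type $B$* if $m=4$ and of *type $H$* if $m=5$. Put
$$\mathcal A=\mathbb Z[v,v^{-1}],\qquad \mathcal A^-=\mathbb Z[v^{-1}],\qquad R=\mathbb R[v,v^{-1}],\qquad \delta=v+v^{-1}.$$

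### 1.1 Decorated tangles

Mark $n$ nodes on the north face of a rectangle and $n$ on the south face, each set numbered $1,\dots,n$ from the west. A *matching* joins these nodes in pairs by disjoint arcs inside the rectangle, called *edges*, and is taken up to isotopy. An edge is *propagating* if it joins the two faces, and *exposed* if it borders the region containing the west face. It is *transitional* if exactly one of its ends is numbered $1$. A matching has either no transitional edges or two.

**Definition 1.1.1.** Let $\Lambda=\mathbb R\oplus\mathbb R\beta$ be the commutative algebra, with linear form $\operatorname{tr}$, given by $\operatorname{tr}(1)=1$ and
$$\beta^2=\beta+1,\quad \operatorname{tr}(\beta)=0\quad(\text{type }H),\qquad\qquad \beta^2=\beta,\quad \operatorname{tr}(\beta)=\tfrac12\quad(\text{type }B).$$
Let $\mathcal P$ be the $R$-module spanned by matchings with an element of $\Lambda$ on each edge, these labels entering multilinearly. The matchings with all labels in $\{1,\beta\}$ form a basis. To form a product $DD'$, place $D$ above $D'$, multiply the labels along each curve, and replace each loop labelled $\lambda$ by the scalar $\delta\operatorname{tr}(\lambda)$.

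The algebra $\mathcal P$ is a case of [11, Example 2.2]. In the language of [4, 5, 6], the label $\beta$ is a *disc*, the label $2\beta-1$ in type $B$ is a *square*, and the rules above are the reduction rules for decorated tangles.

For $1\le i<n$, let $U_i$ be the diagram that joins $i$ to $i+1$ on each face and has all its other edges vertical. The two curved edges of $U_1$ carry discs. All other edges of the $U_i$ have label $1$.

### 1.2 Canonical bases

Let $W$ be the Coxeter group on $s_1,\dots,s_{n-1}$ in which $s_1s_2$ has order $m$, the products $s_is_{i+1}$ with $i\ge2$ have order $3$, and all other pairs commute. We write words in the letters $1,\dots,n-1$.

An element of $W$ is *fully commutative* if its reduced words are all related by commutations. Equivalently, none of them has one side of a braid relation of length at least $3$ as a factor [14]. These elements form a set $W_c$.

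Let $TL$ be the quotient of the Hecke algebra of $W$ over $\mathcal A$, with parameter $v^2$, by the ideal generated by the sums $\sum_{y\in\langle s_i,s_{i+1}\rangle}T_y$. Let $\tilde t_w$ be the image of $v^{-\ell(w)}T_w$, and put
$$\tilde t_i=\tilde t_{s_i},\qquad b_i=\tilde t_i+v^{-1}.$$
For $w\in W_c$, let $b_w$ be the product of the $b_i$ along a reduced word for $w$.

**Theorem 1.2.1** (Graham [3, Theorem 6.2])**.** *The elements $\tilde t_w$ with $w\in W_c$ form an $\mathcal A$-basis of $TL$.*

Let $F_l$ be the $\mathcal A$-span of the products of at most $l$ of the $b_i$, or equivalently of the $\tilde t_i$. The defining relations shorten any product of the $\tilde t_i$ whose word is not a reduced word of a fully commutative element. So $F_l$ has basis $\{\tilde t_y: y\in W_c,\ \ell(y)\le l\}$, and
$$b_w\in\tilde t_w+F_{\ell(w)-1},\qquad b_w\notin F_{\ell(w)-1}\qquad(w\in W_c),\tag{1}$$
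where $F_{-1}=0$.

Let $\mathcal L$ be the $\mathcal A^-$-span of the basis in Theorem 1.2.1. The *bar involution* is the ring automorphism of $TL$ that sends $v$ to $v^{-1}$ and fixes every $b_i$ [10, Lemma 1.4].

**Theorem 1.2.2** (Green–Losonczy [10, Theorem 2.3])**.** *The lattice $\mathcal L$ has exactly one basis $\{c_w:w\in W_c\}$ of bar-invariant elements with $c_w\in\tilde t_w+v^{-1}\mathcal L$.*

This is the *canonical basis* of $TL$.

## 2. Main results

### 2.1 Type $H$

**Definition 2.1.1.** Consider matchings with labels in $\{1,\beta\}$ and with discs on exposed edges only. Such a diagram is *$H$-admissible* if it is the identity, or if each of its two faces has either an edge with a disc joining $1$ to $2$, or an edge without a disc joining $i$ to $i+1$ for some $i>1$. Let $\mathcal C_H$ be the set of these diagrams.

**Theorem 2.1.2** (Green [5, Theorem 3.4.2])**.** *In type $H$, the assignment $b_i\mapsto U_i$ defines an algebra isomorphism from $TL$ onto the $\mathcal A$-span of $\mathcal C_H$ in $\mathcal P$.*

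The first result to be proved is [6, Theorem 2.1.3].

**Theorem 2.1.3.** *In type $H$, the canonical basis is $\mathcal C_H$.*

### 2.2 Type $B$

**Definition 2.2.1.** Consider again matchings with labels in $\{1,\beta\}$ and with discs on exposed edges only. Such a diagram is *$B$-admissible* if every transitional edge has a disc, and there are no discs when all edges propagate. In each $B$-admissible diagram, change the discs on non-transitional edges to squares, and multiply by $2$ if there are transitional edges. Let $\mathcal C_B$ be the resulting set; it is called $C_n$ in [6].

**Theorem 2.2.2** (Green [4, Theorem 4.1])**.** *In type $B$, the assignment $b_1\mapsto2U_1$, $b_i\mapsto U_i$ $(i>1)$ defines an algebra isomorphism from $\mathbb Q\otimes_{\mathbb Z}TL$ onto the $\mathbb Q[v,v^{-1}]$-span of the $B$-admissible diagrams in $\mathcal P$.*

Removing a disc from a non-transitional edge preserves $B$-admissibility. By triangularity, $\mathcal C_B$ therefore has the same span over $\mathbb Q[v,v^{-1}]$ as the $B$-admissible diagrams. The second result to be proved is [6, Theorem 2.2.5].

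**Theorem 2.2.3.** *In type $B$, the canonical basis is $\mathcal C_B$.*

### 2.3 A formula for both types

From now on we regard $TL$ as a subring of $\mathcal P$, and write $\mathcal C$ for $\mathcal C_H$ or $\mathcal C_B$. In both types, $\mathcal C$ and $TL$ have the same $R$-span.

Put $x=\beta$ in type $H$ and $x=\sqrt2\,\beta$ in type $B$. Then $b_1$ has the label $x$ on each of its two curved edges. Define $u_k\in\Lambda$ by the Chebyshev recurrence
$$u_0=1,\qquad u_1=x,\qquad u_{k+1}=xu_k-u_{k-1}.$$
The first values are as follows.

| | $u_0$ | $u_1$ | $u_2$ | $u_3$ | $u_4$ |
|---|---|---|---|---|---|
| type $H$ | $1$ | $\beta$ | $\beta$ | $1$ | $0$ |
| type $B$ | $1$ | $\sqrt2\,\beta$ | $2\beta-1$ | $0$ | |

In both types, $u_{m-1}=0$ and $\operatorname{tr}(u_2)=0$. The products are
$$\begin{aligned}
&u_1^2=u_2^2=u_0+u_2,\quad u_1u_2=u_1+u_3,\quad u_3u_k=u_{3-k}\ \ (0\le k\le3)&&(\text{type }H),\\
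&u_1^2=u_0+u_2,\quad u_1u_2=u_1,\quad u_2^2=u_0&&(\text{type }B).
\end{aligned}\tag{2}$$

**Definition 2.3.1.** A *picture* is a matching, possibly with loops, that has a number of dots on each curve. If $P$ has no loops, let $[P]\in\mathcal P$ be obtained by giving the label $u_k$ to each edge with $k$ dots.

A picture is *good* if it has no loops, every edge has at most $m-2$ dots, and the edges with an odd number of dots are exactly the transitional ones. In that case we call $[P]$ a *good diagram*.

By the table, the labels allowed on any given edge are linearly independent. Hence the good diagrams are linearly independent over $R$, and we may identify them with their pictures. The table also shows that every element of $\mathcal C$ is a good diagram. In type $B$, the factor $2$ is shared between the two transitional edges.

**Definition 2.3.2.** The picture of the letter $i$ is the matching of $U_i$, with one dot on each curved edge if $i=1$ and with no dots otherwise. For $w\in W_c$, let $P_w$ be obtained by stacking the pictures of the letters of a reduced word for $w$, with the first letter on top. Commutations do not change $P_w$.

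If $P_w$ has no loops, then $b_w$ is obtained from it by giving the label $x^k$ to each edge with $k$ dots. An edge receives a dot each time it crosses the vertical line between nodes $1$ and $2$, so $P_w$ always satisfies the parity condition of Definition 2.3.1.

**Theorem 2.3.3.** *For every $w\in W_c$, the picture $P_w$ is good and $c_w=[P_w]$.*

**Example 2.3.4.** In type $H$ with $n=4$, let $w$ have reduced word $1231212$. On the north face of $P_w$, nodes $1,2$ are joined with one dot and nodes $3,4$ with two. On the south face, nodes $1,4$ are joined with three dots and nodes $2,3$ with none. So $c_w$ has a disc on each north edge and no other decoration.

## 3. Combinatorics of fully commutative words

The purpose of §3 is to find a convenient pair of letters at one end of a word. Throughout, $\mathbf w$ is a reduced word for some $w\in W_c$. No sequence of commutations can produce in $\mathbf w$ any of the factors
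$$ii,\qquad iji\quad(|i-j|=1,\ \ i,j\ge2),\qquad 12121.$$

### 3.1 Repeated letters

**Lemma 3.1.1.**

(i) *For $i\ge2$, any two occurrences of $i$ in $\mathbf w$ are separated by an $i-1$.*

(ii) *Suppose that any two occurrences of $2$ are separated by a $3$. Then for all $i\ge1$, any two occurrences of $i$ are separated by an $i+1$.*

*Proof.* We prove (i) by downward induction, the case $i=n$ being vacuous. Suppose that two successive occurrences of $i$ have no $i-1$ between them. By induction at most one $i+1$ lies between them, and the other intervening letters commute with $i$. Commutations then produce $ii$ or $i(i+1)i$, which is impossible.

In (ii), the case $i=1$ holds because the factor $11$ cannot be produced, and the case $i=2$ is the hypothesis. For $i\ge3$, use upward induction and the same argument with $i-1$ and $i+1$ exchanged. ∎

### 3.2 Removing two letters

**Proposition 3.2.1.** *Suppose that $w\in W_c$ is not a product of commuting generators. Then $w$ or $w^{-1}$ has a reduced word $ij\mathbf z$ with $|i-j|=1$ such that one of the following holds:*

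(a) *$i,j\ge2$;*

(b) *$\{i,j\}=\{1,2\}$ and $\mathbf z$ begins with $i$;*

(c) *$(i,j)=(1,2)$ and $\mathbf z$ contains no $1$.*

*Proof.* Let $f(i)$ be the position of the first $i$ in $\mathbf w$, with $f(i)=\infty$ if there is none. We use the following observation, in which $|i-j|=1$ and both letters occur.

> $(*)$ If the first $i$ is preceded by no $i\pm1$, and the first $j$ is preceded by only one occurrence of a letter $j\pm1$, then commutations bring $ij$ to the front.

*Case 1: two successive occurrences of $2$ have no $3$ between them.* The letters other than $1$ between them commute with both $1$ and $2$, and can be moved out. As $11$ and $22$ are forbidden, we may assume that $\mathbf w=\mathbf a\,212\,\mathbf b$.

If $\mathbf a$ contains a $1$ or a $2$, then the last such letter is a $1$ by Lemma 3.1.1(i), and it can be commuted to the end of $\mathbf a$. The mirror statement holds for $\mathbf b$. Since $12121$ is forbidden, we may assume, after reversing $\mathbf w$ if necessary, that $\mathbf a$ contains neither $1$ nor $2$.

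Take $i\ge2$ maximal with $f(i)<f(i-1)<\dots<f(1)$. If $i=2$, then $\mathbf a$ contains no $3$, so $212$ commutes to the front and (b) holds. If $i>2$, put $j=i-1$. No $i\pm1$ precedes the first $i$. The first $j$ is preceded by no $j-1$ and, by Lemma 3.1.1(i), by only one $i$. So $(*)$ gives (a).

*Case 2: any two occurrences of $2$ are separated by a $3$.* Choose $r$ maximal such that $r-1$ and $r$ both occur. Then $r+1$ does not occur, so $r$ occurs only once by Lemma 3.1.1(ii). After reversing $\mathbf w$ if necessary, we have $f(r-1)<f(r)$.

Take $i$ minimal with $f(i)<f(i+1)<\dots<f(r)$, and put $j=i+1$. No $i\pm1$ precedes the first $i$. The first $j$ is preceded by no $j+1$ and, by Lemma 3.1.1(ii), by only one $i$. So $(*)$ gives a reduced word $ij\mathbf z$.

If $i\ge2$ we have (a). If $i=1$ and $\mathbf z$ contains no $1$, we have (c). Otherwise Lemma 3.1.1(i) shows that no $2$ in $\mathbf z$ precedes the first $1$ of $\mathbf z$. This $1$ commutes to the front of $\mathbf z$, and we have (b). ∎

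## 4. Proofs of the main results

Let $\mathcal M$ be the $\mathcal A^-$-span of all good diagrams, and write $a\equiv a'$ if $a-a'\in v^{-1}\mathcal M$. The purpose of §4 is to show that $\tilde t_w\equiv[P_w]$ and to deduce the theorems of §2.

### 4.1 Multiplication by generators

A picture has an *$i$-cap* if its north nodes $i$ and $i+1$ are joined by an edge that has one dot if $i=1$, and no dots if $i>1$. In the next lemma, sums may be empty and may have repeated terms.

**Lemma 4.1.1.** *Let $D$ and $D'$ be good diagrams.*

(i) *The product $D'D$ is $\delta^c$ times a sum of good diagrams, where $c$ is the number of loops formed.*

(ii) *If $D$ has an $i$-cap, then $b_iD=\delta D$. Otherwise $b_iD$ is a sum of good diagrams with $i$-caps.*

*Proof.* In a good diagram, the number of dots on an edge has the same parity as the number of its ends numbered $1$. Stacking removes two such ends, both from the same curve, so this remains true for each curve of $D'D$. By (2), the label of each curve is a sum of elements $u_r$ with $r\le m-2$ and $r$ of the required parity. For a loop only $u_0$ and $u_2$ occur, so the trace is a nonnegative integer. This proves (i).

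In (ii), the north edge of $b_i$ gives every term an $i$-cap. A loop forms only if an edge of $D$ joins the north nodes $i$ and $i+1$. If that edge is an $i$-cap, the loop has label $u_0$ or $u_1^2$, of trace $1$, and $b_iD=\delta D$. If it is not, the loop has label $u_2$ or $u_1u_3=u_2$, of trace $0$. ∎

**Lemma 4.1.2.** *Let $|i-j|=1$ and $a\in\mathcal P$. Suppose that $a\equiv D$ and $\tilde t_ja\equiv E$ for good diagrams $D$ and $E$. Then*
$$\tilde t_i\tilde t_ja\equiv b_iE-\varepsilon D,$$
*where $\varepsilon=1$ if $D$ has an $i$-cap and $\varepsilon=0$ otherwise.*

*Proof.* We evaluate the three terms in
$$\tilde t_i\tilde t_ja=b_ib_ja-v^{-1}b_ia-v^{-1}\tilde t_ja.$$

First, $b_ja=\tilde t_ja+v^{-1}a\equiv E$. By Lemma 4.1.1(ii), $b_ja$ involves only good diagrams with $j$-caps. The same is therefore true of $E$, and of the element $b_ja-E$ of $v^{-1}\mathcal M$. A good diagram with a $j$-cap has no $i$-cap, so $b_i$ sends it into $\mathcal M$. Hence $b_ib_ja\equiv b_iE$.

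Second, Lemma 4.1.1(ii) shows that $v^{-1}b_i$ preserves $\mathcal M$, and that $v^{-1}b_ia\equiv v^{-1}b_iD\equiv\varepsilon D$.

The third term lies in $v^{-1}\mathcal M$. ∎

**Lemma 4.1.3.** *Let $|i-j|=1$, and let $P$ be a picture without loops that has a $j$-cap. Let $e$ be the edge of $P$ ending at the north node in $\{i,i+1\}\setminus\{j,j+1\}$. Placing the letter $i$ on top of $P$ replaces the $j$-cap by an $i$-cap and moves that end of $e$ to the node in $\{j,j+1\}\setminus\{i,i+1\}$. The edge $e$ gains one dot if $\{i,j\}=\{1,2\}$. Nothing else changes.*

*Proof.* The edge $e$ is prolonged by the south edge of the letter $i$, then by the $j$-cap, then by a vertical edge. The first of these carries a dot exactly when $i=1$, and the second exactly when $j=1$. ∎

### 4.2 The induction

**Proposition 4.2.1.** *Let $w\in W_c$. Then:*

(i) *$P_w$ is good, so that $D_w:=[P_w]$ is a good diagram;*

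(ii) *$D_w-b_w$ is a $\mathbb Z$-linear combination of products of fewer than $\ell(w)$ of the $b_i$;*

(iii) *$\tilde t_w\equiv D_w$.*

*Proof.* We use induction on $\ell(w)$. Suppose first that $w$ is a product of commuting generators, possibly empty. Then $D_w=b_w$, and every subproduct of $b_w$ is a good diagram. Expanding $\tilde t_w=\prod(b_i-v^{-1})$ gives (iii).

Reflection in a horizontal line is an anti-automorphism of $\mathcal P$ that fixes the $b_i$ and permutes the good diagrams. It shows that the assertions for $w$ and for $w^{-1}$ are equivalent. In the remaining cases we may therefore assume that $w$ has a reduced word $ij\mathbf z$ as in Proposition 3.2.1. Let $y$ and $z$ be the elements of $W_c$ with reduced words $j\mathbf z$ and $\mathbf z$. The proposition holds for both.

The first letter of $j\mathbf z$ gives $P_y$ a $j$-cap, so Lemma 4.1.3 describes $P_w$ in terms of $P_y$. In particular $P_w$ has no loops, and $D_w=[P_w]$ is defined. Let $e$ be the edge in that lemma, and let $k$ be its number of dots in $P_y$. Put $\varepsilon=1$ if $P_z$ has an $i$-cap, and $\varepsilon=0$ otherwise. We claim that
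$$D_w=b_iD_y-\varepsilon D_z.\tag{3}$$

In case (a), no dot is gained, so $D_w=b_iD_y$. If $P_z$ had an $i$-cap, two applications of Lemma 4.1.3 would give $P_w=P_z$. Then $b_w=b_z$, contrary to (1). So $\varepsilon=0$.

In case (b), the first letter of $\mathbf z$ gives $\varepsilon=1$. Two applications of Lemma 4.1.3 show that $P_w$ is $P_z$ with two more dots on $e$. Thus $b_iD_y$, $D_z$ and $D_w$ differ only in the label of $e$, which is $xu_k$, $u_{k-1}$ and $u_{k+1}$ respectively. So (3) is the Chebyshev recurrence.

In case (c), both $P_z$ and $P_y$ have a vertical edge without dots at node $1$. Hence $\varepsilon=0$ and $k=0$, and (3) is the identity $u_1=xu_0$. This proves the claim.

Assertion (ii) follows from (3) and induction. Together with (1), it shows that $D_w\ne0$. Since $k\le m-2$, the only way for $P_w$ not to be good is for $e$ to have exactly $m-1$ dots. This would give $D_w=0$, because $u_{m-1}=0$. So (i) holds.

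Finally, Lemma 4.1.2 with $a=\tilde t_z$ gives
$$\tilde t_w=\tilde t_i\tilde t_j\tilde t_z\equiv b_iD_y-\varepsilon D_z=D_w,$$
which is (iii). ∎

*Proof of Theorems 2.1.3, 2.2.3 and 2.3.3.* By Proposition 4.2.1(ii) and (1), $D_w$ is a bar-invariant element of $TL$ lying in $\tilde t_w+F_{\ell(w)-1}$. So the $D_w$ form an $\mathcal A$-basis of $TL$, and
$$\tilde t_w=D_w+\sum_{y\in W_c,\ \ell(y)<\ell(w)}q_{y,w}D_y\qquad(q_{y,w}\in\mathcal A).$$
The $D_y$ are distinct good diagrams, so Proposition 4.2.1(iii) forces $q_{y,w}\in v^{-1}\mathcal A^-$. The transition matrix is thus unitriangular over $\mathcal A^-$ and congruent to the identity modulo $v^{-1}$, and so is its inverse. Hence the $D_w$ form a basis of $\mathcal L$ with $D_w\in\tilde t_w+v^{-1}\mathcal L$. By Theorem 1.2.2, $D_w=c_w$. This proves Theorem 2.3.3.

Now $\{c_w:w\in W_c\}$ and $\mathcal C$ are two subsets of the linearly independent set of good diagrams. They have the same $R$-span, namely that of $TL$, so they are equal. This proves Theorems 2.1.3 and 2.2.3. ∎

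### 4.3 Concluding remarks

Theorem 2.3.3 and Lemma 4.1.1(i) show that the structure constants of the canonical basis lie in $\mathbb N[v,v^{-1}]$. This recovers [6, Propositions 4.1.9 and 5.2.2].

Equation (3) also constructs the basis without diagrams. For a product of commuting generators, $c_w=b_w$. For a word $ij\mathbf z$ as in Proposition 3.2.1, we have $c_w=b_ic_{s_jz}$ in cases (a) and (c), and $c_w=b_ic_{s_jz}-c_z$ in case (b). The mirror formulas apply at the other end of the word.

The restriction $m\le5$ is essential in §3, where it excludes the factor $12121$. For $m=6$, the word $1321213$ is a reduced word of a fully commutative element. It cannot be made to begin or end with two noncommuting letters, and its picture contains a loop.

## References

1. D. C. Ernst, *A diagrammatic representation of an affine $C$ Temperley–Lieb algebra*, Ph.D. thesis, University of Colorado; arXiv:0905.4457.
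2. C. K. Fan, *Structure of a Hecke algebra quotient*, J. Amer. Math. Soc. **10** (1997), 139–167.
3. J. J. Graham, *Modular representations of Hecke algebras and related algebras*, Ph.D. thesis, University of Sydney, 1995.
4. R. M. Green, *Generalized Temperley–Lieb algebras and decorated tangles*, J. Knot Theory Ramifications **7** (1998), 155–171.
5. R. M. Green, *Cellular algebras arising from Hecke algebras of type $H_n$*, Math. Z. **229** (1998), 365–383.
6. R. M. Green, *Decorated tangles and canonical bases*, J. Algebra **246** (2001), 594–628; arXiv:math/0108076.
7. R. M. Green, *On planar algebras arising from hypergroups*, J. Algebra **263** (2003), 126–150; arXiv:math/0209224.
8. R. M. Green, *Star reducible Coxeter groups*, Glasgow Math. J. **48** (2006), 583–609; arXiv:math/0509363.
9. R. M. Green, *Generalized Jones traces and Kazhdan–Lusztig bases*, J. Pure Appl. Algebra **211** (2007), 744–772; arXiv:math/0509362.
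10. R. M. Green and J. Losonczy, *Canonical bases for Hecke algebra quotients*, Math. Res. Lett. **6** (1999), 213–222.
11. V. F. R. Jones, *Planar algebras, I*, arXiv:math/9909027.
12. D. Kazhdan and G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. **53** (1979), 165–184.
13. G. Lusztig, *Cells in affine Weyl groups*, in: Algebraic Groups and Related Topics, Adv. Stud. Pure Math. **6** (1985), 255–287.
14. J. R. Stembridge, *On the fully commutative elements of Coxeter groups*, J. Algebraic Combin. **5** (1996), 353–385.
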